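\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The zeros of Paley--Wiener extremal functions]{The zeros of Paley--Wiener extremal functions:\\ Monotonicity and a sharp $\ell^2$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_n(p)$ be the positive zeros of the function that minimizes the $L^p$ integral among entire functions of exponential type at most $\pi$ with value $1$ at the origin. We show that every $\tau_n(p)$ is strictly decreasing on $0<p<\infty$. For $p\ge1$, the $\ell^2$ norm of $(\tau_n(p)-n-\frac1p+\frac12)$ is largest in the H\"ormander--Bernhardsson case $p=1$, where it is less than $0.086$. In every dimension and for every $p>0$, we prove that the extremal function is unique, bound its zeros explicitly, and compare them with the zeros of a Bessel function.
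\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$, let $\mathscr C_p$ be the best constant in the inequality $|f(0)|^p\le C\|f\|_{L^p(\R)}^p$ for entire functions of exponential type at most $\pi$. H\"ormander and Bernhardsson \cite{HB93} found that
\begin{equation}\label{eq:hb}
0.5409288219\le \mathscr C_1\le 0.5409288220 .
\end{equation}
The extremal function $\varphi_p$, normalized by $\varphi_p(0)=1$, is unique and even, and its zeros are real and simple \cite{BCOS,ORS}. We denote the positive zeros by $\tau_1(p)<\tau_2(p)<\cdots$, set
\[ \delta_n(p)\coloneqq n+\frac1p-\frac12-\tau_n(p), \]
and write $\|\cdot\|$ for the $\ell^2$ norm. Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{BORS1} proved that $\|\delta(1)\|\le0.13$. We extend this to all $p\ge 1$, with the optimal constant.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the function $\tau_n(p)$ is strictly decreasing on $(0,\infty)$, and $\delta_n(p)$ is strictly decreasing on $(0,2]$. If $0<q\le1$, then $\|\delta(p)\|<\|\delta(q)\|$ for all $p>q$. In particular,
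\[ \max_{1\le p<\infty}\|\delta(p)\|=\|\delta(1)\|<0.086 . \]
\end{theorem}

Much has been learned about the zeros since \cite{BORS1}. The same authors \cite{BORS2} expanded $\delta_n(1)$ in a convergent series in odd powers of $(n+\frac12)^{-1}$ with nonnegative coefficients, and our numerical bound for $\|\delta(1)\|$ is an easy consequence of their work. An asymptotic expansion of $\delta_n(p)$ was obtained for $p>1$ by Bondarenko, Ortega-Cerd\`a, and Seip \cite{BOS}, and for all $p>0$ by Ortega-Cerd\`a, Radchenko, and Seip \cite{ORS}. The latter paper shows that the expansion converges only when $2/p$ is an integer, and that its coefficients are then nonnegative. These theorems imply that $\delta(p)$ is in $\ell^2$ for each fixed $p$. They do not give bounds that are uniform in $p$, nor do they compare the zeros for different exponents.

To make such comparisons, we introduce a second parameter. For real $d>0$, consider
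\begin{equation}\label{eq:problem}
\M_{p,d}\coloneqq\inf\Big\{\int_\R|f(x)|^p|x|^{d-1}dx:\ f \text{ entire of exponential type}\le\pi,\ f(0)=1\Big\},
\end{equation}
and set
\[ \kappa\coloneqq\frac{d+1}p,\qquad \gamma\coloneqq\frac{\kappa-1}2,\qquad c_n\coloneqq n+\gamma . \]
We will construct an increasing sequence of positive numbers $\tau_n(p,\kappa)$ for all $p,\kappa>0$, even when $\kappa p\le1$, and prove the following.

\begin{theorem}\label{thm:extremal}
For all $p,d>0$, the function $\prod_{n\ge1}(1-z^2/\tau_n(p,\kappa)^2)$ is the unique solution of \eqref{eq:problem}. Moreover, $p\mapsto p^d\M_{p,d}$ is strictly increasing on $(0,\infty)$.
\end{theorem}

Thus $\tau_n(p)=\tau_n(p,2/p)$. When $d$ is an integer, we may apply Theorem~\ref{thm:extremal} on each line through the origin of $\R^d$ and integrate in polar coordinates. This shows that the radial extension of the solution is the only extremal function for point evaluation among functions in $L^p(\R^d)$ of spherical type at most $\pi$. The case $d=1$ of Theorem~\ref{thm:extremal} is due to \cite{ORS}. For $p=1$, the extremal function in higher dimensions has been studied in \cite{DGT,GRR,Gor}.

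\begin{theorem}\label{thm:zeros}
Let $p,\kappa>0$ and $n\ge1$, and set $\delta_n(p,\kappa)\coloneqq c_n-\tau_n(p,\kappa)$.
\begin{enumerate}[\rm(a)]
\item If $\gamma=0$, then $\tau_n(p,\kappa)=n$. Otherwise $\tau_n(p,\kappa)$ lies strictly between
\[ c_n\quad\text{and}\quad\sqrt{c_n^2-a},\qquad\text{where } a\coloneqq\gamma\max\Big(\gamma,\frac{1+\gamma}3\Big), \]
and the sequence $(|\delta_n(p,\kappa)|)$ is strictly decreasing and convex.
\item For fixed $\kappa\ne1$, $|\delta_n(p,\kappa)|$ is strictly increasing in $p$. Moreover, $\pi\tau_n(2,\kappa)$ is the $n$th positive zero $j_{\nu,n}$ of the Bessel function $J_\nu$ with $\nu=\kappa-\frac12$.
\item $\tau_n(p,\kappa)$ is strictly increasing in $\kappa$, and $\tau_n(p,\frac{d+1}p)$ is strictly decreasing in $p$ for every $d>0$.
\end{enumerate}
\end{theorem}

Part (a) gives $\|\delta(p,\kappa)\|\le|a|\sqrt{2/\kappa}$ for every exponent and every dimension. An analogy between $\varphi_p$ and $J_\nu$ with $\nu=\frac2p-\frac12$ was pointed out in \cite{ORS}. Part (b) turns it into the inequalities
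\[ \frac{j_{\nu,n}}\pi<\tau_n(p)<n+\frac1p-\frac12\quad(p<2),\qquad n+\frac1p-\frac12<\frac{j_{\nu,n}}\pi<\tau_n(p)\quad(p>2). \]

Two ideas are taken from \cite{ORS}, where they appear for $d=1$. One is that the extremal function is encoded in a conformal map onto a comb with curved teeth, and the other is to compose this map with the inverse of a periodic one. Our main new observation is that \emph{every} sequence at bounded distance from the integers gives rise to such a comb, with the teeth displaced horizontally. If the displacements are monotone, then an estimate of harmonic measure compares the sequence term by term with the extremal one. This resembles Markov's theorem on zeros of orthogonal polynomials and its $L^p$ version in \cite{KP}.

We establish this comparison principle in Section~\ref{sec:compare} and construct $\tau_n(p,\kappa)$ in Section~\ref{sec:F}. The three theorems are then proved in reverse order.

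\section{Comparing two sequences of zeros}\label{sec:compare}

We write $z=x+iy$ and $\zeta=\rho+i\theta$, and $\HH$ is the upper half-plane. Fix $p,\kappa>0$ and set
\[ \theta_n\coloneqq\pi p\Big(n+\frac\kappa2\Big),\qquad K\coloneqq\Big\{\zeta:\ |\theta|<\frac\pi2,\ e^\rho\cos\theta\ge1\Big\}. \]
Given positive numbers $r=(r_n)_{n\ge0}$, we call the two sets $K+\log r_n\pm i\theta_n$ the \emph{teeth} of index $n$, and we let $\Omega(r)$ be the complement of the union of all the teeth. Note that translating a tooth to the left enlarges it.

We will use two standard facts. First, the maximum principle for bounded subharmonic functions allows a countable exceptional set on the boundary. Second, a function $h$ with $\im h'>0$ in $\HH$ is univalent. If it also extends continuously to $\overline\HH\cup\{\infty\}$, with values in the Riemann sphere, then $h(\HH)$ is a component of the complement of $h(\R\cup\{\infty\})$.

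A sequence $0<t_1<t_2<\cdots$ is called \emph{admissible} if $t_n-n$ is bounded. We then set $t_0\coloneqq0$, $I_n\coloneqq(t_n,t_{n+1})$, and
\[ \varphi(z)\coloneqq\prod_{n=1}^\infty\Big(1-\frac{z^2}{t_n^2}\Big),\qquad\psi(z)\coloneqq(-iz)^\kappa\varphi(z),\qquad M_n\coloneqq\max_{I_n}|\psi| . \]
The function $\varphi$ has exponential type $\pi$, and $\log\psi(iy)\sim\pi y$. Let $k\coloneqq-\log\psi$ be the branch in $\HH$ that is real on the imaginary axis. Then
\begin{equation}\label{eq:kprime}
\im k'(z)=\frac{\kappa y}{|z|^2}+\sum_{n=1}^\infty\Big(\frac y{|z-t_n|^2}+\frac y{|z+t_n|^2}\Big)
\end{equation}
is positive in $\HH$ and bounded below by a positive constant for $y\ge1$. We have $|\im k|\to\infty$ uniformly as $|x|\to\infty$. This follows from \eqref{eq:kprime} for $y\ge1$, and by adding the arguments of the factors of $\psi$ for $y\le 1$. Also, $\re k\to-\infty$ as $y\to\infty$ with $x$ bounded. Since $\im k=\pi(n+\frac\kappa2)$ on $I_n$, the function $k$ maps $\HH$ conformally onto the plane with the slits
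\[ \{\rho\ge-\log M_n,\ \theta=\pm\pi(n+\tfrac\kappa2)\},\qquad n\ge0, \]
removed. This is a classical comb map (see \cite{EY}). Let $Y\coloneqq\im k^{-1}$, extended by $0$ on the slits. It is continuous and subharmonic in the plane, and $\max(Y,1)$ is Lipschitz by \eqref{eq:kprime}.

Now define
\[ W(z)\coloneqq\int_0^\infty\psi(z+is)^{-p}\,ds,\qquad\text{so that}\quad W'=i\psi^{-p}. \]
On $I_n$ we have $\psi^{-p}=e^{i\theta_n}|\psi|^{-p}$, and hence
\[ r_n\coloneqq\re\big(e^{-i\theta_n}W(x)\big),\qquad x\in I_n, \]
does not depend on $x$. We call $r_0,r_1,\ldots$ the \emph{radii} of $t$ with respect to $(p,\kappa)$. To compute $r_n$, we integrate $W'$ along the curve $\im k=\pi(n+\frac\kappa2)$, which runs from $I_n$ to $i\infty$. This gives $r_n=\int e^{p\re k}dy$, and so, after an integration by parts,
\begin{equation}\label{eq:radii}
r_n=p\int_{-\infty}^\infty e^{p\rho}\,Y\big(\rho+i\pi(n+\tfrac\kappa2)\big)\,d\rho>0 .
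\end{equation}

\begin{lemma}\label{lem:comb}
Let $t$ be admissible. Then $G\coloneqq\psi^pW$ is bounded and has positive real part in $\HH$, and $g\coloneqq\log W=\log G+pk$ maps $\HH$ conformally onto $\Omega(r)$. The arc $g(I_n)$ lies on the boundary of $K+\log r_n+i\theta_n$ and meets no other tooth.
\end{lemma}

\begin{proof}
By \eqref{eq:kprime}, $|\psi(z)/\psi(z+is)|\le Ce^{-cs}$, so $G$ is bounded. Since $\re G=r_n|\psi|^p$ on $\pm I_n$, we get $\re G>0$. Hence $g'=i/G$ has positive imaginary part. The behavior of $k$ at infinity shows that $g(z)\to\infty$ as $z\to\infty$.

The definition of $r_n$ says that $g(I_n)$ lies on the curve $\rho=\log r_n-\log\cos(\theta-\theta_n)$, and $\theta$ increases along $I_n$. If $p<1$, then $W$ has a finite nonzero limit at $t_n$, $n\ge1$, so that consecutive arcs meet. If $p\ge1$, then $W\to\infty$ at $t_n$, and both arcs run to infinity. The same holds at $0$ with $\kappa p$ in place of $p$. Thus $g(\HH)=\{\rho<R(\theta)\}$, where the graph of $R$ consists of the closures of the arcs $g(\pm I_n)$, and $R=\infty$ at the remaining heights.

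In each of these cases, $R$ is finite and continuous for $|\theta-\theta_n|<\frac\pi2$. There the derivative of $R(\theta)+\log\cos(\theta-\theta_n)$ is $\tan(\theta-\theta')-\tan(\theta-\theta_n)$, where $\theta'$ is the height of the axis of the tooth carrying the arc in question. This is positive below $g(I_n)$ and negative above it. Hence $R(\theta)\le\log r_n-\log\cos(\theta-\theta_n)$, with equality only on the closure of $g(I_n)$. This proves the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $t$ and $\tilde t$ be admissible, and suppose that the radii of $t$ are all equal. If the radii $\tilde r_n$ of $\tilde t$ are all equal, then $\tilde t=t$. If they are strictly increasing, then $\tilde t_m>t_m$ for all $m\ge1$. If they decrease strictly to a positive limit, then $\tilde t_m<t_m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Fix $m$. Let $\omega(\zeta)$ be the probability that Brownian motion starting at $\zeta\in\Omega(r)$ hits a tooth of index less than $m$ before it hits any other tooth. By Lemma~\ref{lem:comb}, $\omega(g(iy))=\frac2\pi\arctan(t_m/y)$. Since $g(iy)$ is real and $g(iy)\sim-\pi py$, we get
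\begin{equation}\label{eq:tm}
t_m=\frac1{2p}\lim_{\rho\to-\infty}|\rho|\,\omega(\rho).
\end{equation}
Define $\tilde\omega$ likewise. The limit in \eqref{eq:tm} is unchanged by a horizontal translation of the domain, which proves the first assertion. In the other two cases, we translate so that $r_n=1$ and $1$ lies strictly between $\tilde r_{m-1}$ and $\tilde r_m$.

Suppose that $\tilde r_n$ increases. In passing from $r$ to $\tilde r$, we enlarge the teeth of index less than $m$ and shrink the others. Hence $\tilde\omega\ge\omega$ in the connected set $\Omega(r)\cap\Omega(\tilde r)$. The domain $\Omega(\tilde r)$ has a boundary point with $\rho<0$. Such a point belongs only to enlarged teeth, so $\tilde\omega=1>\omega$ there. Thus $\tilde\omega-\omega$ is positive and harmonic in some left half-plane. By Harnack's inequality, $\tilde\omega(\rho)-\omega(\rho)\ge c/|\rho|$ as $\rho\to-\infty$, and \eqref{eq:tm} yields $\tilde t_m>t_m$.

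If $\tilde r_n$ decreases to a positive limit, the same argument applies to $\omega-\tilde\omega$, now with $\tilde\omega=0<\omega$ at the boundary point.
\end{proof}

The next lemma gives a criterion for monotonicity of the radii that does not involve $p$.

\begin{lemma}\label{lem:maxima}
Let $t$ be admissible. If $\kappa>1$ and $(M_n)$ is nondecreasing and bounded, then the radii decrease strictly to a positive limit. If $\kappa<1$ and $(M_n)$ is nonincreasing, then the radii are strictly increasing.
\end{lemma}

\begin{proof}
Consider $D(\zeta)\coloneqq Y(\zeta+i\pi)-Y(\zeta)$ in the half-plane $\theta>-\frac\pi2$. It is bounded, and by symmetry it vanishes on the boundary line.

Let $\kappa>1$. Only the upper slits lie in the half-plane, and $D$ is subharmonic off these slits. It vanishes on them because $M_{n+1}\ge M_n$. Hence $D\le0$. Since $D<0$ far to the right on the line $\theta=\pi(\frac\kappa2-1)$, we have $D<0$ everywhere off the slits, and \eqref{eq:radii} gives $r_{n+1}<r_n$. By the Phragm\'en--Lindel\"of principle, $|\psi(z)|\le Ce^{\pi y}$. Thus $Y\ge-\rho/\pi-C'$, and the radii are bounded below by a positive constant.

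Let $\kappa<1$. Then $-D$ is subharmonic off the translates by $-i\pi$ of the upper slits of index $n\ge1$, and it vanishes on them because $M_{n-1}\ge M_n$. It is negative on the slit at height $-\pi\kappa/2$. Hence $D>0$ off the translated slits, and $r_{n+1}>r_n$.
\end{proof}

\section{The zeros \texorpdfstring{$\tau_n$}{tn} as the values of an analytic function}\label{sec:F}

We now construct a sequence with equal radii. Let $\Omega$ be the domain $\Omega(r)$ with $r_n\equiv1$, and set $\Omega^+\coloneqq\Omega\cap\{\theta>0\}$. Let $\Pi$ be the complement of $\bigcup_{n\in\mathbb Z}(K+i\theta_n)$. The domains $\Omega$ and $\Pi$ coincide for $\theta>\max(0,\pi p\gamma)$. Up to translations in both variables,
\[ P(w)\coloneqq i\theta_0+\log\frac{\int_0^\infty(\cos\pi(w+is))^{-p}\,ds}{\int_0^\infty(\cosh\pi s)^{-p}\,ds} \]
is the map of Lemma~\ref{lem:comb} for $\kappa=1$ and $t_n=n$. Since $P(w+1)=P(w)+i\pi p$, the radii are equal in that case, and $P$ maps $\HH$ conformally onto $\Pi$. By symmetry, the line $\re w=j/2$, $j\in\mathbb Z$, corresponds to the line $\theta=\theta_0+\pi pj/2$. Also, $P(w)-i\pi pw$ converges uniformly to a constant as $\im w\to\infty$.

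For $d=1$, the function $F$ below is essentially the inverse of the phase function of \cite[Section~6]{ORS}, and we claim no novelty for the results of this section in that case. We set $Q\coloneqq\{\re w\ge0,\ \im w>0\}$.

\begin{lemma}\label{lem:F}
There is a unique admissible sequence $\tau=(\tau_n(p,\kappa))$ with equal radii. There is also a function $F$, analytic in a half-plane $\re w>-\varepsilon$ and real on the real axis, which maps $Q$ into the open first quadrant and satisfies $F(n-\frac12)=\tau_n$ and
\begin{equation}\label{eq:psiF}
\psi(F(w))^{-p}F'(w)=Ce^{i\theta_0}(\cos\pi w)^{-p},\qquad w\in Q,
\end{equation}
with $C>0$. The function $\Delta(w)\coloneqq w+\frac\kappa2-F(w)$ is bounded for $\re w\ge0$, and $\Delta'(w)\to0$ as $w\to\infty$ in this half-plane. Moreover, $\Delta(x)\to0$ as $x\to+\infty$. Finally, $F'$ is bounded for $\re w\ge-\varepsilon/2$, and both $\varepsilon$ and this bound are locally uniform in $(p,\kappa)$.
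\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:compare}. We prove existence in three steps.

\emph{Step 1: The conformal map.} Put $\rho_-\coloneqq\max(-\rho,0)$. We claim that there is a harmonic function $v$ in $\Omega$, vanishing on $\partial\Omega$, such that
\begin{equation}\label{eq:v}
\rho_-\le\pi p\,v(\zeta)\le\rho_-+C .
\end{equation}
Let $\omega$ be the harmonic measure of the line $\rho=-1$ in $\Omega\cap\{\rho>-1\}$. Every point of the line $\rho=0$ is within a bounded distance of a tooth, so $\omega\le B/(B+1)$ on that line for some $B>0$. Then $(B+1)\omega\le B-\rho$ for $-1\le\rho\le0$. Hence the function equal to $B-\rho$ for $\rho\le-1$ and to $(B+1)\omega$ for $\rho>-1$ is a superharmonic majorant of $\rho_-$. We take $\pi pv$ to be the least harmonic majorant of $\rho_-$. The constant in \eqref{eq:v} is locally uniform in $(p,\kappa)$.

The domain $\Omega$ is simply connected and symmetric, and its boundary in the sphere is locally connected. We may therefore choose a conformal map $g:\HH\to\Omega$ with $g(-\bar z)=\overline{g(z)}$ such that the boundary arcs on $K+i\theta_n$, $n\ge 0$, correspond to consecutive intervals $I_n=(\tau_n,\tau_{n+1})$, where $\tau_0=0$ and $\tau_n\to\infty$. The positive harmonic function $v\circ g$ vanishes on $\pm I_n$. It is bounded near $\pm\tau_n$, since these points correspond to corners or to the right ends of channels between teeth. It is thus a multiple of $y$, and after a dilation we have $v\circ g=y$.

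Set $Z\coloneqq g^{-1}$, so that $v=\im Z$. By \eqref{eq:v} and the gradient estimate for harmonic functions,
\begin{equation}\label{eq:Zprime}
iZ'(\zeta)=\frac1{\pi p}+O\Big(\frac1{|\rho|}\Big),\qquad\rho\to-\infty .
\end{equation}
The maximum principle gives $v(\zeta-s)\ge v(\zeta)$ for $s>0$. Hence $\alpha\coloneqq\arg(iZ')$ satisfies $|\alpha|<\frac\pi2$. It vanishes on the real axis, and $\alpha=\theta-\theta_n$ on the boundary arc on $K+i\theta_n$.

\emph{Step 2: The function $F$.} Since $P'$ is bounded near the imaginary axis, we have $\im P>\max(0,\pi p\gamma)$ for $\re w>-\varepsilon$ if $\varepsilon$ is small. If $\gamma\ge0$, we may take $\varepsilon=\frac12$. Define $F\coloneqq Z\circ P$ there. By \eqref{eq:v}, $\im\Delta$ is bounded. It vanishes on the real axis, so $F$ extends by reflection, and $F(n-\frac12)=\tau_n$. The gradient estimate gives $\Delta'(w)=O(1/(\varepsilon+\re w))$, while \eqref{eq:Zprime} gives $\Delta'(w)\to0$ as $\im w\to\infty$.

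Since $\re Z=0$ on the real axis, integrating \eqref{eq:Zprime} over $0\le\theta\le\theta_0$ shows that $\re F(is)\to\kappa/2$ as $s\to\infty$. Having a bounded conjugate, $\re\Delta$ is the Poisson integral of its values on the imaginary axis. It is therefore bounded and tends to $0$ at infinity. In particular, $\tau$ is admissible.

\emph{Step 3: The radii.} Form $\psi$ from $\tau$. The harmonic function
\[ \arg\big(-i\,e^gg'\psi^p\big)=\im g-\alpha\circ g+p\arg\psi \]
vanishes on every $\pm I_n$ and is odd in $x$. It is $O(1+|z|)$, because $\Delta$ is bounded and $\tau$ is admissible. By reflection and Liouville's theorem, it vanishes identically. Thus $(e^g)'$ is a positive multiple of $W'$. Both $e^g$ and $W$ tend to $0$ at $i\infty$, so $W=r_0e^g$ and all the radii are equal. Differentiating $e^{g\circ F}=e^P$, we get \eqref{eq:psiF}.
\end{proof}

From now on, $g$, $Z$, $v$, and $\alpha$ have the meaning given to them in this proof.

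\begin{lemma}\label{lem:arg}
In $Q$ we have $|\arg F'|<\frac\pi2$ and $\arg F'<\arg F$, and $\arg F'$ has the sign of $-\gamma$. On the positive imaginary axis, $\arg F'>\arg F-\frac\pi2$. If $\gamma>0$, then $F$ is positive and strictly concave on $(-\frac12,\infty)$, and $\arg F'(is)\ge-\frac\pi4$ for $s>0$.
\end{lemma}

\begin{proof}
Set $\beta\coloneqq\arg(-iP')\circ P^{-1}$ in $\Pi$, so that $\arg F'=(\alpha+\beta)\circ P$. We have $|\beta|<\frac\pi2$, and $\beta=\theta_n-\theta$ on the boundary arc on $K+i\theta_n$. Also, $\beta=0$ on the lines $\theta=\theta_n$ and $\theta=\theta_n\pm\pi p/2$. By the maximum principle, $\beta$ has the sign of $\theta_n-\theta$ for $|\theta-\theta_n|<\pi p/2$.

The function $\alpha+\beta$ vanishes on the teeth and equals $\alpha$ on the line $\theta=\theta_0$. This gives $|\arg F'|<\frac\pi2$. The function $\alpha-\arg Z+\frac\pi2$ vanishes on the real axis and is positive on the rest of $\partial\Omega^+$. It is therefore positive on the line $\theta=\theta_0$, which is the second assertion.

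If $\gamma=0$, then $\Omega=\Pi$ and $F(w)=w+\frac12$. If $\gamma<0$, then $\alpha+\beta$ is harmonic in all of $\Omega^+$. On the real axis it equals $\beta$, which lies in $(0,\frac\pi2)$ because $0<\theta_0<\pi p/2$. Hence $0<\alpha+\beta<\arg Z$ in $\Omega^+$.

Let $\gamma>0$. Consider the function in $\Omega^+$ that equals $\alpha$ below the line $\theta=\theta_0-\pi p/2=\pi p\gamma$ and $\alpha+\beta$ above it. Near this line it is $\alpha+\max(\beta,0)$, so it is subharmonic and not constant. Its boundary values are nonpositive, and hence it is negative. Thus $\arg F'<0$ for $\re w>-\frac12$, $\im w>0$, and Hopf's lemma gives $F''<0$ on $(-\frac12,\infty)$. Positivity of $F$ is clear from the construction.

Consider finally the function that equals $\alpha$ below the line $\theta=\theta_0$ and $\alpha+\beta$ above it. Near this line it is $\alpha+\min(\beta,0)$, so it is superharmonic. We view it as a function of $z=Z(\zeta)$ in the first quadrant and set $x_0\coloneqq F(0)$. Its boundary values are at least $-\frac\pi2$ on $(0,x_0)$ and vanish elsewhere, so it is at least $-\frac12\arg(1-x_0^2/z^2)$. Since $\im F'<0$, we have $\re F(is)\ge x_0$. Hence $\re(1-x_0^2/F(is)^2)\ge0$, and $\arg F'(is)\ge-\frac\pi4$.
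\end{proof}

If $\gamma\ne0$, then Lemma~\ref{lem:arg} and Hopf's lemma give $\gamma\Delta''>0$ on $(0,\infty)$. Since $\Delta$ and $\Delta'$ vanish at infinity, we conclude that
\begin{equation}\label{eq:signs}
\gamma\Delta(x)>0,\qquad\gamma\Delta'(x)<0,\qquad\gamma\Delta''(x)>0\qquad(x>0).
\end{equation}

\section{Proof of Theorem~\ref{thm:zeros}}\label{sec:zeros}

\begin{proof}[Proof of {\rm(a)}]
We have $\delta_n=\Delta(n-\frac12)$. In view of \eqref{eq:signs}, it remains to compare $\tau_n$ with $t_n\coloneqq\sqrt{c_n^2-a}$ when $\gamma\ne0$. Put $u^2\coloneqq x^2+a$. The function $\varphi(x)$ attached to $t$ is a multiple of
\[ E(u)\coloneqq\frac\pi{\Gamma(c_1+u)\Gamma(c_1-u)}, \]
the gamma quotient that serves as a first approximation in \cite{BOS}. For $u>\sqrt{\max(a,0)}$, the reflection formula gives
\[ x^\kappa|E(u)|=A(u)|\sin\pi(u-\gamma)|,\qquad A(u)\coloneqq(u^2-a)^{\kappa/2}\frac{\Gamma(u-\gamma)}{\Gamma(u+1+\gamma)} . \]
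Here $A(u)\to1$ as $u\to\infty$, and Gauss's integral for $\Gamma'/\Gamma$ yields
\begin{equation}\label{eq:A}
\frac{A'(u)}{\kappa A(u)}=\frac u{u^2-a}-\int_0^\infty e^{-us}\frac{\sinh(\kappa s/2)}{\kappa\sinh(s/2)}\,ds .
\end{equation}

Let $\gamma>0$ and $B\coloneqq2\sqrt a$. We claim that $\sinh\kappa s\le\kappa\sinh s\cosh Bs$ for $s>0$. Comparing Taylor coefficients, we need
\[ \kappa^{2j}\le\tfrac{1+B}2(1+B)^{2j}+\tfrac{1-B}2(1-B)^{2j},\qquad j\ge0 . \]
If $\gamma\le\frac12$, then $B\le1$ and equality holds for $j=1$, so this is Jensen's inequality. If $\gamma\ge\frac12$, then $B=\kappa-1$, and it reduces to $(\kappa-2)^{2j+1}\le(\kappa-2)\kappa^{2j}$. Since $u/(u^2-a)$ is the Laplace transform of $\cosh(\sqrt a\,s)$, it follows that $A$ is nondecreasing. The substitution $u\mapsto u+1$ now shows that $(M_n)$ is nondecreasing, and it is clearly bounded. Lemmas~\ref{lem:maxima} and \ref{lem:compare} give $t_n<\tau_n$.

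Let $\gamma<0$, so that $a=-(1-\kappa^2)/12$. The product formula
\[ \frac{\sinh(\kappa s/2)}{\kappa\sinh(s/2)}=\prod_{j=1}^\infty\Big(\kappa^2+\frac{1-\kappa^2}{1+(s/2\pi j)^2}\Big) \]
shows that this is the characteristic function of a symmetric probability measure $\mu$, and its variance is $-a$. The integral in \eqref{eq:A} thus equals $\int u(u^2+\sigma^2)^{-1}d\mu(\sigma)$, which is at least $u/(u^2-a)$ by Jensen's inequality. Hence $A$ is nonincreasing on $(0,\infty)$. Disregarding a common constant factor, we get
\begin{equation}\label{eq:Mn}
M_{n+1}\le A(c_{n+1})\le A(c_n+\tfrac12)\le M_n,\qquad n\ge0 .
\end{equation}
Lemmas~\ref{lem:maxima} and \ref{lem:compare} give $t_n>\tau_n$.
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
We compute the radii $r_n'$ of the sequence $\tau(p,\kappa)$ with respect to another pair $(p',\kappa')$. Integrating along the curve $s\mapsto F(n+is)$ and using \eqref{eq:psiF}, we find that $r'_n$ is a positive constant times $S(n)$, where
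\[ S(x)\coloneqq\int_0^\infty\frac{\re U(x+is)}{(\cosh\pi s)^{p'}}\,ds,\qquad U\coloneqq(F')^{1-p'/p}F^{p'(\kappa-\kappa')} . \]
The Cauchy--Riemann equations and an integration by parts give
\[ S'(x)=\pi p'\int_0^\infty\frac{\tanh\pi s}{(\cosh\pi s)^{p'}}\,\im U(x+is)\,ds . \]
So the radii are strictly monotone whenever $\im U$ has constant sign in $Q$. Lemma~\ref{lem:compare} then compares $\tau(p,\kappa)$ with $\tau(p',\kappa')$. By Lemma~\ref{lem:arg}, this applies in the following three cases.

First let $\kappa'=\kappa$ and $p<p'\le2p$. Then $\im U$ has the sign of $\gamma$, and $S(x)$ has a positive limit. Hence $\tau_n(p,\kappa)-\tau_n(p',\kappa)$ has the sign of $\gamma$, which is also the sign of $\delta_n$.

Next let $p'=p$ and $0<\kappa-\kappa'\le2/p$. Then $0<\arg U<\pi$, so $\tau_n(p,\kappa)>\tau_n(p,\kappa')$.

Finally let $p\kappa=p'\kappa'=d+1$ and $p'=(1+\epsilon)p$ with $0<\epsilon\le2/(d+2)$. Then $\arg U=\epsilon\big((d+1)\arg F-\arg F'\big)$ lies in $(0,\pi)$, so $\tau_n(p,\kappa)>\tau_n(p',\kappa')$.

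Iterating these steps, we obtain the three monotonicity assertions. To identify $\tau(2,\kappa)$, take $p=2$ and the admissible sequence $t_n=j_{\nu,n}/\pi$. Then $\psi(z)^2$ is a positive multiple of $e^{-i\pi\kappa}zJ_\nu(\pi z)^2$. The quotient $H^{(1)}_\nu/J_\nu$ has derivative $2i/(\pi zJ_\nu^2)$, tends to $0$ at $i\infty$, and has real part $1$ on the positive axis. So $W(z)$ is a positive multiple of $e^{i\pi\kappa}H_\nu^{(1)}(\pi z)/J_\nu(\pi z)$, and the radii are all equal.
\end{proof}

\section{Solution of the extremal problem}\label{sec:extremal}

We now prove the first assertion of Theorem~\ref{thm:extremal}. The argument needs neither convexity nor a first variation.

Let $f$ be a competitor in \eqref{eq:problem} whose integral $N$ is finite. Then $f$ is in the Cartwright class. Hence (see \cite[Lecture~17]{Levin})
\[ f(z)=e^{ibz}\lim_{T\to\infty}\prod_{|\lambda|<T}\Big(1-\frac z\lambda\Big), \]
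with $b$ real and at most $(2+o(1))T$ factors in the product. Drop the exponential and replace each $1/\lambda$ by $\re(1/\lambda)$. The new function has order at most $1$ and is bounded by $e^{(\pi+o(1))|y|}$ on the imaginary axis. It is bounded by $|f|$ on $\R$, strictly almost everywhere if some $\lambda$ is not real. By the Phragm\'en--Lindel\"of principle, its type is at most $\pi$. Let $\varphi$ be the product attached to $\tau(p,\kappa)$. Since $e^{ibz}\varphi(z)$ has type $\pi+|b|$, it suffices to treat real $f$ with only real zeros.

For such $f$ and $z$ in $\HH$, set
\[ \chi(z)\coloneqq(-iz)^\kappa f(z),\qquad H(z)\coloneqq\frac z{\pi i}\int_\R\frac{s\,|f(s)|^p|s|^{d-1}}{s-z}\,ds,\qquad h\coloneqq\log H-p\log\chi . \]
Here $\re H$ is the Poisson integral of $|\chi|^p$, so it is positive. With the natural choice of branches, dominated convergence gives
\begin{equation}\label{eq:h0}
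h(iy)=\log\frac N\pi-d\log y+o(1),\qquad y\to0^+ .
\end{equation}
By Lemma~\ref{lem:comb}, $|x|^{d+1}|\varphi(x)|^p=\re G(x)/r_0$ is bounded, so the integral $N_0$ of $\varphi$ is finite. For $f=\varphi$ we have $H=G/r_0$, and hence $h=g$.

Extend $v$ by $0$ to a continuous subharmonic function in the plane. We claim that
\begin{equation}\label{eq:vh}
v(h(z))\le y,\qquad z\in\HH .
\end{equation}
Let $x$ be real with $xf(x)\ne0$, and let $j$ be the number of zeros of $f$ between $0$ and $x$, counted with multiplicity. Then $-p\arg\chi(x)=\pm\theta_j$ and $\re H(x)=|\chi(x)|^p$. This means that $h(x)$ lies on the boundary of $K\pm i\theta_j$, and so $v\circ h$ vanishes at $x$. By \eqref{eq:v},
\[ \pi p\,v\circ h\le C+p\log^+|\chi|+\log|1+1/H| . \]
The last term is a Poisson integral because $\re(1+1/H)>0$. Since $f$ is in the Cartwright class, $\log^+|\chi|-\pi y$ is majorized by a Poisson integral. Thus the subharmonic function $v\circ h-y$ is majorized by a Poisson integral and vanishes almost everywhere on $\R$. This proves \eqref{eq:vh}.

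By \eqref{eq:h0}, we have $h(iy)-g(iy(N_0/N)^{1/d})\to0$ as $y\to0^+$. The function $v$ is positive and harmonic in the strip $|\theta|<\pi d/2$, so Harnack's inequality gives
\[ \lim_{y\to0^+}\frac{v(h(iy))}y=\Big(\frac{N_0}N\Big)^{1/d}. \]
Hence $N\ge N_0$. If $N=N_0$, then the nonnegative superharmonic function $y-v\circ h$ is $o(y)$ along the imaginary axis, and it vanishes identically by Hopf's lemma. Then $Z(h(z))-z$ is a real constant, which is $0$ by \eqref{eq:h0}. So $h=g$. Since $g(\pm I_n)$ meets only a tooth of index $n$, we get $j=n$ on $\pm I_n$. Thus $f$ and $\varphi$ have the same zeros, and $f=\varphi$. \qed

\section{Differentiation with respect to \texorpdfstring{$p$}{p}}\label{sec:derivative}

In this section $d>0$ is fixed and $\kappa=(d+1)/p$. Then $\theta_0$ and the set $L\coloneqq\Omega\cap\{0<\theta<\theta_0\}$ do not depend on $p$. The rest of $\Omega^+$ is $P(Q)$, and so $p$ enters only through the way $Q$ is attached to $L$. Explicitly,
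\[ P(is)=i\theta_0-\Psi_p(s),\qquad\Psi_p(s)\coloneqq-\log\frac{\int_s^\infty e^{-p\ell}}{\int_0^\infty e^{-p\ell}},\qquad\ell(s)\coloneqq\log\cosh\pi s . \]
We set $b\coloneqq\partial_p\Psi_p/\partial_s\Psi_p$ and $V(s)\coloneqq s/p-b(s)$.

\begin{lemma}\label{lem:V}
We have $0<V(s)\le s/(2p+1)$ for $s>0$. Moreover, $V$ is bounded, locally uniformly in $p$.
\end{lemma}

\begin{proof}
Let $m$ be the mean of $\ell$ on $(0,\infty)$ with respect to the weight $e^{-p\ell}$. Then
\[ b(s)=e^{p\ell(s)}\int_s^\infty(\ell-m)e^{-p\ell}, \]
and boundedness of $V$ follows from $\ell(s)=\pi s-\log2+O(e^{-2\pi s})$. For any constant $c$, the function $(b-cs)e^{-p\ell}$ vanishes at $0$ and at $\infty$, and its derivative has the sign of
\[ m-c-\ell+pcs\ell' . \]
For $c=1/p$, this expression is strictly increasing. So it is first negative and then positive, whence $b<s/p$. For $c=m$, it vanishes at $0$ and has derivative
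\[ \ell'(s)\Big(pm\frac{2\pi s}{\sinh2\pi s}+pm-1\Big), \]
in which the second factor is strictly decreasing. So the expression is first positive and then negative, whence $b\ge ms$. Finally, $\int_0^\infty e^{-p\ell}$ is a constant times $\Gamma(\frac p2)/\Gamma(\frac{p+1}2)$. Logarithmic differentiation and Jensen's inequality give
\[ pm=\int_0^1\frac{pu^{p-1}}{1+u}\,du\ge\frac{p+1}{2p+1}. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $\xi>0$ and $t\coloneqq F(\xi)$. Then
\begin{align}
\frac{d}{dp}\Delta(\xi)&=\frac{2t}\pi\int_0^\infty V(s)\im\frac{F'(is)^2}{F(is)^2-t^2}\,ds-\frac{\Delta(\xi)-\xi\Delta'(\xi)}p,\label{eq:dDelta}\\
\frac d{dp}\log\big(p\M_{p,d}^{1/d}\big)&=-\frac2\pi\int_0^\infty V(s)\im\frac{F'(is)^2}{F(is)^2}\,ds .\label{eq:dM}
\end{align}
\end{lemma}

\begin{proof}
Let $q$ be close to $p$, put $\lambda\coloneqq q/p$, and use a subscript for objects attached to the exponent $q$. The curve $s\mapsto F(is)$ divides the first quadrant into $Z(L)$ and $F(Q)$. Define an analytic function on each part by
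\[ D(Z(\zeta))\coloneqq\lambda Z_q(\zeta)-Z(\zeta),\qquad D(F(w))\coloneqq\lambda F_q(w/\lambda)-F(w)=\Delta(w)-\lambda\Delta_q(w/\lambda). \]
Then $D$ is real on the real axis, imaginary on the imaginary axis, and $o(|z|)$ at infinity. It extends by reflection to a neighborhood of $0$, where $D(0)=0$ and, by \eqref{eq:h0},
\[ D'(0)=\lambda(\M_{q,d}/\M_{p,d})^{1/d}-1 . \]
The jump of $D$ across the curve is
\[ J(s)\coloneqq\lambda\big(F_q(is/\lambda)-F_q(i\eta_q)\big),\qquad\text{where }\Psi_q(\eta_q)=\Psi_p(s). \]
We apply Cauchy's theorem to $2tD(z)/(z^2-t^2)$ and to $D(z)/z^2$ in both parts and take imaginary parts. The axes contribute only a half residue at $t$ and a quarter residue at $0$, respectively, and we get
\begin{equation}\label{eq:cauchy}
D(t)=-\frac{2t}\pi\re\int_0^\infty\frac{J(s)F'(is)}{F(is)^2-t^2}\,ds,\qquad D'(0)=-\frac2\pi\re\int_0^\infty\frac{J(s)F'(is)}{F(is)^2}\,ds .
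\end{equation}

We have $\eta_p=s$ and $\partial_q(q\eta_q)=qV_q(\eta_q)$. By Lemma~\ref{lem:V}, $(s/\lambda-\eta_q)/(q-p)$ is therefore uniformly bounded and tends to $-V(s)$ as $q\to p$. Since $F_q'$ is uniformly bounded, $J=O(|q-p|)$, and \eqref{eq:cauchy} shows that $\Delta_q\to\Delta$ on $(0,\infty)$. By Vitali's theorem, the convergence is locally uniform for $\re w>-\varepsilon/2$. Hence $J(s)/(q-p)\to-iV(s)F'(is)$ boundedly. It remains to divide \eqref{eq:cauchy} by $q-p$ and let $q\to p$.
\end{proof}

By Lemma~\ref{lem:arg}, $-\frac\pi2<\arg(F'/F)<0$ on the positive imaginary axis. The right-hand side of \eqref{eq:dM} is thus positive, and the proof of Theorem~\ref{thm:extremal} is complete. For the integrand in \eqref{eq:dDelta} we have no such information about the sign, and we need an estimate instead.

\begin{proposition}\label{prop:delta}
If $d-1\le p<d+1$, then $\frac d{dp}\delta_n(p,\frac{d+1}p)<0$ for all $n\ge1$.
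\end{proposition}

\begin{proof}
Here $\gamma>0$. Take $\xi=n-\frac12$ in Lemma~\ref{lem:derivative}. By Lemma~\ref{lem:arg}, $\re F'(is)^2\ge0$. Since $\im(F^2-t^2)^{-1}\le0$ and $|F+t|\ge t$ in $Q$, it follows that
\begin{equation}\label{eq:est1}
t\im\frac{F'(is)^2}{F(is)^2-t^2}\le\frac{|\im F'(is)^2|}{|F(is)-t|}.
\end{equation}

We bound the denominator in two ways. First, $\im F(x+is)$ decreases to $s$ as $x\to\infty$, so $\im F(is)\ge s$. Second, $F(is)-F(0)$ has argument in $[\frac\pi4,\frac\pi2]$ by Lemma~\ref{lem:arg}, while $t-F(0)\ge\xi$ by \eqref{eq:signs}. So $|F(is)-t|\ge\xi/\sqrt2$. With $T\coloneqq\sqrt{\xi^2+s^2}$, we get
\begin{equation}\label{eq:est2}
\frac1{|F(is)-t|}\le\frac1{\max(s,\xi/\sqrt2)}\le\frac1T+\frac\xi{T^2}\le\int_\xi^\infty\frac{dx}{x^2+s^2}+\frac\xi{\xi^2+s^2}.
\end{equation}
To check this, write $s=\xi\tan\sigma$. For $s\le\xi/\sqrt2$, the middle inequality follows from $\sqrt{2/3}+2/3>\sqrt2$. For larger $s$ it reads $\sin\sigma\,(1+\cos\sigma)\ge1$, and this unimodal function is at least $1$ at both ends of the range. The last inequality is $\sin\sigma\le\sigma$.

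The function $\Phi\coloneqq(F')^2-1$ is bounded in the right half-plane, real on the real axis, and tends to $0$ at infinity. Also $\im\Phi(is)\le0$ for $s>0$. The conjugate Poisson formula therefore reads
\[ \Phi(x)=\frac2\pi\int_0^\infty\frac{s\,|\im F'(is)^2|}{x^2+s^2}\,ds,\qquad x>0 . \]
By Lemma~\ref{lem:V}, \eqref{eq:est1}, and \eqref{eq:est2}, the first term on the right-hand side of \eqref{eq:dDelta} is at most
\[ \frac1{2p+1}\Big(\int_\xi^\infty\Phi(x)\,dx+\xi\Phi(\xi)\Big)\le\frac{1+F'(\xi)}{2p+1}\big(\Delta(\xi)-\xi\Delta'(\xi)\big). \]
Here we used that $\Phi=-(1+F')\Delta'$ and that $F'$ decreases. Since $F$ is positive and concave on $(-\frac12,\infty)$ and $d\le p+1$, we have
\[ F'(\xi)\le F'(\tfrac12)\le F(\tfrac12)=\tau_1<1+\gamma\le1+\frac1p . \]
Hence $(1+F'(\xi))/(2p+1)<1/p$, and the right-hand side of \eqref{eq:dDelta} is negative.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

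We now take $d=1$. The first sentence of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:zeros}(c) and Proposition~\ref{prop:delta}. Since $\delta_n(p)\ge0$ for $p\le2$, the norm $\|\delta(p)\|$ is strictly decreasing on $(0,2]$. The following two steps complete the proof.

\begin{proof}[Step 1: Proof that $0.081<\|\delta(1)\|<0.086$]
Here $c_n=n+\frac12$. By \cite[Theorem~1.2 and (1.4)]{BORS2}, we have $\delta_n=\sum_{m\text{ odd}}a_mc_n^{-m}$ with all $a_m\ge0$, and
\[ \sum_{n=1}^\infty(-1)^{n+1}\delta_n=\frac14\Big(2-\frac1{\mathscr C_1}\Big),\qquad\mathscr C_1=\frac12\prod_{n=1}^\infty\frac{\tau_n^2}{n(n+1)}=\frac2\pi\prod_{n=1}^\infty\Big(1-\frac{\delta_n}{c_n}\Big)^2 , \]
where the last equality is Wallis's formula. From \eqref{eq:hb} we use only that $\mathscr C_1<0.541$. Note also that $\|(c_n^{-1})\|=\sqrt{\pi^2/2-4}<0.967$.

For every odd $m$, we have $\|(c_n^{-m})\|\le2.26\sum_n(-1)^{n+1}c_n^{-m}$. Indeed, the sum equals $2-\frac\pi2$ when $m=1$. When $m\ge3$, the sum is at least $(1-0.6^3)c_1^{-m}$, and the norm is at most $1.46\,c_1^{-m}$. By the triangle inequality, $\|\delta(1)\|\le2.26\cdot0.0379<0.086$.

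Theorem~\ref{thm:zeros}(a) gives $\delta_n/c_n<1-2\sqrt2/3<0.0572$, so that $-\log(1-\delta_n/c_n)\le1.03\,\delta_n/c_n$. By the Cauchy--Schwarz inequality,
\[ 0.0813<-\frac12\log\frac{\pi\mathscr C_1}2\le1.03\cdot0.967\,\|\delta(1)\|<\|\delta(1)\| . \qedhere \]
\end{proof}

\begin{proof}[Step 2: Proof that $\|\delta(p)\|<0.081$ for $p>2$]
Now $0<\kappa<1$, and Theorem~\ref{thm:zeros}(a) gives
\[ |\delta_n|<\sqrt{c_n^2+\tfrac1{12}}-c_n<\frac1{24(n-\frac12)} . \]
Hence $\sum_{n\ge2}\delta_n^2<0.00163$, and it suffices to show that $|\delta_1|<0.07$. If $\kappa\ge\frac18$, then $c_1\ge\frac9{16}$, and this follows from the first of the two inequalities.

Let $\kappa<\frac18$. We repeat the proof of Theorem~\ref{thm:zeros}(a) with $a=-\frac1{12}$ and with the first zero moved to the left:
\[ t_1^2\coloneqq c_1^2+\tfrac1{12}-\tfrac1{100},\qquad t_n^2\coloneqq c_n^2+\tfrac1{12}\quad(n\ge2). \]
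With $u^2=x^2-\frac1{12}$ we have, up to a constant factor that we disregard,
\[ |\psi(x)|=x^\kappa|E(u)|\,\Big|1+\frac{0.01}{u^2-c_1^2}\Big| . \]
By \eqref{eq:A}, $A$ remains nonincreasing when $a$ is lowered. The last factor above decreases for $u>c_1$, so $M_{n+1}\le M_n$ for $n\ge1$, as in \eqref{eq:Mn}.

It remains to compare $M_0$ and $M_1$. The integral in \eqref{eq:A} is at most $1/u$, which implies that $A(u)\le(1+\frac1{12u^2})^{\kappa/2}$. On $I_1$ we have $u^2>0.24$, and therefore
\[ M_1\le\sup_{u^2>0.24}A(u)\Big(1+\frac{0.01\pi}{u+c_1}\Big)\le1.02\cdot1.032<1.06 . \]
On the other hand, at $x=\frac15$ we have $u^2=-\frac{13}{300}$. Every factor in the product for $E$ then exceeds $1$, and keeping only the first, we get
\[ M_0\ge\frac{5^{-\kappa}\pi}{\Gamma(c_1)^2}\Big(1+\frac1{30c_1^2}\Big)>1.1 . \]
Here the first factor is at least $1$, because $c_1=\frac12+\frac\kappa2$ and $\Gamma'/\Gamma<-1.65<-\log5$ on $[\frac12,\frac9{16}]$. So $(M_n)$ is nonincreasing. Lemmas~\ref{lem:maxima} and \ref{lem:compare} give $\tau_1<t_1<c_1+0.07$.
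\end{proof}

\end{document}
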